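\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\begin{center}
\large\textsc{On the minimal monochromatic density of a triangle with a pendant edge}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the Ramsey multiplicity constant of the paw $P$, the triangle with a pendant edge. This is the graph with which Sidorenko disproved the Burr--Rosta conjecture in 1989. The best upper bound is due to Lee and Noel, and the exact value has been open. We prove that $c(P)=0.1214154\ldots$ is an explicit irrational algebraic number, and we describe all asymptotically optimal colourings. In each of them, one colour is essentially the join of an independent set and a regular triangle-free graph.
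\end{abstract}

\section{Introduction}
Let $H$ be a graph, and colour the edges of $K_n$ red and blue. Consider the proportion of injective maps $V(H)\to V(K_n)$ under which all edges of $H$ receive the same colour, and let $c(H,n)$ be its minimum over all colourings. Averaging shows that $c(H,n)$ is nondecreasing in $n$. The limit
\[
c(H):=\lim_{n\to\infty}c(H,n)
\]
is the \emph{Ramsey multiplicity constant} of $H$. A random colouring gives $c(H)\le 2^{1-e(H)}$, and $H$ is called \emph{common} if equality holds.

Goodman \cite{goodman} showed that the triangle is common. Erd\H{o}s \cite{erdos} conjectured the same for all complete graphs, and Burr and Rosta \cite{burr} for all graphs. Thomason \cite{thomason} refuted the first conjecture. Sidorenko \cite{sidorenko} refuted the second by showing that $c(P)<\frac18$ for the paw $P$. The first exact constants of uncommon graphs were found by Fox and Wigderson \cite{fox}, for graphs whose optimal colouring is a Tur\'an colouring. Lee and Noel \cite{lee} observed that every constant known at the time of their paper is attained by a random or a Tur\'an colouring. They also obtained the best upper bound for the paw, which they give as $0.121415$.

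In Section \ref{sec:main} we prove that $c(P)=0.1214154\ldots$ is the minimum of an explicit polynomial in two variables. Our contribution is the lower bound, together with the structure of the optimal colourings and the irrationality of $c(P)$. We claim no novelty for the upper bound; see also Section \ref{sec:remarks}. The proof uses codegrees in the way Lo \cite{lo} did when counting triangles in graphs of given minimum degree. Section \ref{sec:rooted} contains all the tools we need.

For a real number $a$ we write $a^+=\max(a,0)$ and $a^-=\max(-a,0)$. The measure of a subset $X$ of a probability space is $|X|$. The symbol $\E$ denotes the average over all free vertex variables, chosen independently.

\section{Rooted Densities}\label{sec:rooted}
A \emph{colouring} is a symmetric measurable function $W:\Omega^2\to\{0,1\}$ on a probability space $\Omega$, where $1$ means red and $0$ means blue. Let $m(W)$ be the probability that four independent random points, taken as the images of the vertices of $P$, give a monochromatic copy. A colouring of $K_n$ becomes such a function if we use the uniform measure and make the diagonal blue. This changes the density by $O(1/n)$. Conversely, $n$ random points of $\Omega$ span a colouring of $K_n$ with expected density $m(W)$. Hence $c(P)=\inf_W m(W)$.

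Put $U=2W-1$ and $T(x,y,z)=W(x,y)W(y,z)W(z,x)$. We use three densities rooted at a vertex:
\[
u(x)=\E_y\,U(x,y),\qquad t(x)=\E_{y,z}\,T(x,y,z),\qquad
\tau(x)=\E_{y,z}\,U(x,y)U(y,z)U(z,x).
\]
We write $\bar u=\E u$ and $\bar\tau=\E\tau$. The red neighbourhood $\Gamma(x)$ has measure $(1+u(x))/2$. Exchanging the colours changes the sign of $\bar u$.

If we substitute $W=(1+U)/2$ and $1-W=(1-U)/2$ in $m(W)$, only the sets of an even number of edges of $P$ survive. This is the standard expansion, as in \cite{jagger}. The paw has five pairs of adjacent edges and one pair of disjoint edges, so
\begin{equation}\label{eq:even}
8m(W)-1=5\,\E u^2+\bar u^2+\E[u\tau].
\end{equation}
Substituting $U=2W-1$ in the two factors of $\tau(x)$ that contain $x$ gives
\begin{equation}\label{eq:tau}
\tau(x)=8t(x)-(1+u(x))^2-4\,\E_y[W(x,y)u(y)]+\bar u .
\end{equation}

Our first lemma will control the vertices whose red degree is below one half.

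\begin{lemma}\label{lem:tau}
If $\bar u\ge0$ and $8m(W)-1\le-0.0281$, then $\tau(x)\le0.21$ for all $x$.
\end{lemma}
\begin{proof}
Fix $x,x'$ and put $\xi(y)=U(x,y)U(x',y)\in\{-1,1\}$. Then
\[
\tau(x)-\tau(x')=\E_{y,z}\big[U(x,y)U(y,z)U(z,x)\,(1-\xi(y)\xi(z))\big]\le1-(\E\xi)^2\le1 .
\]
So the values of $\tau$ lie in an interval of length $1$, and $\Var\tau\le\frac14$. By \eqref{eq:even} and the Cauchy--Schwarz inequality,
\[
8m(W)-1=6\bar u^2+\bar u\bar\tau+5\Var u+\Cov(u,\tau)\ge6\bar u^2+\bar u\bar\tau-\frac{\Var\tau}{20}.
\]
If $\bar\tau\ge-\frac12$, the right side is at least $-\frac1{96}-\frac1{80}>-0.0281$. Hence $\bar\tau<-\frac12$, and so $\tau<\frac12$ everywhere. If some value of $\tau$ exceeds $0.21$, then also $\tau>-0.79$ everywhere. This gives the contradiction
\[
8m(W)-1\ge-\frac{\bar\tau^2}{24}-\frac{\Var\tau}{20}
=-\frac{\E\tau^2}{24}-\frac{\Var\tau}{120}\ge-\frac{0.79^2}{24}-\frac1{480}>-0.0281 .\qedhere
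\]
\end{proof}

We also need the codegree $D(x,y)=|\Gamma(x)\cap\Gamma(y)|$. For three vertices $x_1,x_2,x_3$ write $u_i=u(x_i)$ and $D_{ij}=D(x_i,x_j)$. A union of two or three neighbourhoods has measure at most $1$, so inclusion--exclusion gives
\begin{equation}\label{eq:codeg}
D_{ij}\ge\ell_{ij}:=\frac{u_i+u_j}{2},\qquad
D_{12}+D_{13}+D_{23}\ge\frac{1+u_1+u_2+u_3}{2}.
\end{equation}
A weight on a red edge can be shared equally among the red triangles containing that edge. Thus every bounded symmetric function $\mu$ on $\Omega^2$ satisfies
\begin{equation}\label{eq:share}
\E\big[W\mu\,\mathbf 1_{D>0}\big]=\frac13\,\E\Big[T(x_1,x_2,x_3)\sum_{i<j}\frac{\mu(x_i,x_j)}{D_{ij}}\Big].
\end{equation}

We close the section by evaluating the colourings that will turn out to be optimal. Let $0<p<1$ and $0\le d\le p/2$, and split $\Omega$ into parts $X$ and $Y$ with $|Y|=p$. All pairs in $X$ are blue, and all pairs between $X$ and $Y$ are red. Inside $Y$ the red graph is triangle-free, and every vertex has degree $d$. For example, let $Y$ consist of two copies of $\mathbb R/\mathbb Z$, each of measure $p/2$, and join points in different copies when their sum lies in a fixed arc of length $2d/p$. Call this colouring $W_{p,d}$. It has
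\begin{equation}\label{eq:values}
u=2p-1,\ \ t=pd\ \text{ on }X,\qquad u=1-2p+2d,\ \ t=2(1-p)d\ \text{ on }Y.
\end{equation}
The blue graph on $Y$ has degree $p-d$, and its ordered triangles have measure $p^3-3p^2d+3pd^2$. Adding the red paws, the blue paws in $X$ and the blue paws in $Y$, we find that $m(W_{p,d})$ equals
\begin{align}
F(p,d)&:=p(1-p)d\,(2-p+2d)+(1-p)^4+p(p-d)(p^2-3pd+3d^2)\label{eq:F}\\
&\phantom{:}=(1-p)^4+p^4+pd(2-3p-3p^2)+2pd^2(1+2p)-3pd^3.\nonumber
\end{align}

\section{Main Result}\label{sec:main}
Define
\begin{align*}
R(p)&=5888p^6-35472p^5+89589p^4-109935p^3+69366p^2-21920p+2784,\\
\delta(p)&=\frac{168p^3-378p^2+350p-104}{11\,(8p^2+5p-4)}.
\end{align*}
The polynomial $R$ has a root $p_0=0.532981\ldots$. Put $d_0=\delta(p_0)=0.05829\ldots$ and $c_0=F(p_0,d_0)$. We check in Appendix \ref{app:const} that $(p_0,d_0)$ is a critical point of $F$.

\begin{theorem}\label{th:main}
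\[
c(P)=c_0=0.1214154\ldots
\]
\end{theorem}

For the lower bound we move the degree terms of \eqref{eq:even} onto the red edges, and from there onto the red triangles. The problem then becomes an inequality for a single triangle. Put
\[
r=1-2p_0+2d_0,\quad s=2p_0-1,\quad \theta=p_0r+(1-p_0)s,\quad
\eta=1-8c_0-2\theta^2,\quad \alpha=1-4\theta+\eta .
\]
Here $r$ and $s$ are the two values of $u$ in $W_{p_0,d_0}$, and $\theta$ is their mean. For $a,b\in[-1,1]$ let
\begin{align*}
\omega(a)&=\begin{cases}\eta-\alpha a-a^2+(4+\alpha)\dfrac{a^2}{1+a}&\text{if }a\ge0,\\[2mm]
\eta+(4\theta+0.21)a+5a^2&\text{if }a<0,\end{cases}\\
\lambda(a,b)&=2(a^+b+ab^+)-\omega(a)-\omega(b).
\end{align*}
Inside an average, $\lambda$ stands for $\lambda(u(x),u(y))$.

\begin{lemma}\label{lem:identity}
Every colouring satisfies
\begin{equation}\label{eq:main}
8(m(W)-c_0)=8\,\E[u^+t]-\E[W\lambda]+2(\bar u-\theta)^2+\E\big[u^-(\bar u+0.21-\tau+\omega(u))\big].
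\end{equation}
\end{lemma}
\begin{proof}
In \eqref{eq:even} write $u\tau=u^+\tau-u^-\tau$, and apply \eqref{eq:tau} to the first term. Since $\E u^+=\bar u+\E u^-$ and $1-8c_0=\eta+2\theta^2$, we obtain
\[
8(m(W)-c_0)=8\,\E[u^+t]-4\,\E[W(x,y)u^+(x)u(y)]+2(\bar u-\theta)^2+\E\varphi,
\]
where
\[
\varphi=\eta+4\theta u+5u^2-u^+(1+u)^2+u^-(\bar u-\tau).
\]
Checking the cases $u\ge0$ and $u<0$ separately gives
\[
\varphi=(1+u)\omega(u)+u^-(\bar u+0.21-\tau+\omega(u)).
\]
Finally, $|\Gamma(x)|=(1+u(x))/2$ implies $\E[(1+u)\omega(u)]=\E[W(x,y)(\omega(u(x))+\omega(u(y)))]$.
\end{proof}

The next lemma is verified in Appendix \ref{app:edge}. From now on $\eps=10^{-3}$.

\begin{lemma}\label{lem:edge}
We have $\omega(a)>0.012$ for $a<0$. For $a,b\in[-1,1]$ and $\ell=(a+b)/2$,
\begin{enumerate}
\item[(i)] $\lambda(a,b)\le(8a+4b)\ell-\eps$ if $a,b\ge0$;
\item[(ii)] $\lambda(a,b)\le(1+2\ell)\ell-\eps$ if $a,b\ge0$;
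\item[(iii)] $\lambda(a,b)\le2a^+\ell-\eps$ if $b<0$.
\end{enumerate}
\end{lemma}
By \eqref{eq:codeg} and the symmetry of $\lambda$, it follows that every pair of vertices satisfies
\begin{equation}\label{eq:smallD}
\lambda\le12D-\eps .
\end{equation}

These estimates all have room to spare. The one estimate that has to be tight concerns the function
\[
\Psi(u_1,u_2,u_3)=\frac{2\lambda(u_1,u_3)}{u_1+u_3}+\frac{2\lambda(u_2,u_3)}{u_2+u_3}
+\frac{2\lambda(u_1,u_2)}{1-u_3}-8(u_1+u_2+u_3).
\]

\begin{lemma}\label{lem:psi}
Let $u_1,u_2,u_3\ge0$ have sum at most $\frac12$, and let $u_1+u_3$ and $u_2+u_3$ be positive. Put $\Delta=(u_1-r,\,u_2-r,\,u_3-s)$. Then
\[
\Psi(u_1,u_2,u_3)\le-2\|\Delta\|_2^2.
\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:identity} to $W_{p,d}$ with $(p,d)$ near $(p_0,d_0)$. Put $\rho=1-2p+2d$ and $\sigma=2p-1$. Both are positive, so $u^-=0$. By \eqref{eq:values},
\[
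\E[u^+t]=p(1-p)d\,(2\rho+\sigma),\qquad
\E[W\lambda]=2p(1-p)\lambda(\rho,\sigma)+pd\,\lambda(\rho,\rho).
\]
As $d=(\rho+\sigma)/2$ and $1-p=(1-\sigma)/2$, equation \eqref{eq:main} becomes
\[
8(F(p,d)-c_0)-2(\bar u-\theta)^2=-p(1-p)d\;\Psi(\rho,\rho,\sigma).
\]
The left side and its gradient vanish at $(p_0,d_0)$. Since $\Psi$ is symmetric in its first two variables, $\Psi$ and its whole gradient vanish at $(r,r,s)$.

Let $L(a,b)$ be the affine function tangent to $g(a,b)=2\lambda(a,b)/(a+b)$ at $(r,s)$. Let $M$ be the affine function tangent to $2\lambda(u_1,u_2)/(1-u_3)$ at $(r,r,s)$. We have just shown that
\begin{equation}\label{eq:planes}
L(u_1,u_3)+L(u_2,u_3)+M(u_1,u_2,u_3)=8(u_1+u_2+u_3).
\end{equation}
The slopes of $L$ satisfy $6.6<L_1<6.7$ and $3.9<L_2<4$ (Appendix \ref{app:const}). So the slopes of $M$ satisfy $1.3<M_1=M_2<1.4$ and $0<M_3<0.2$. On $[0,\frac12]$ we also have
\[
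\omega''(a)=\frac{2(4+\alpha)}{(1+a)^3}-2>0.8 .
\]

The function $\frac{a+b}2L(a,b)-\lambda(a,b)$ vanishes at $(r,s)$, together with its gradient. On $[0,\frac12]^2$ its second derivative in the direction $(h,k)$ is
\begin{multline*}
(h+k)(L_1h+L_2k)-8hk+\omega''(a)h^2+\omega''(b)k^2\\
\ge7.4h^2+4.7k^2-2.7|hk|\ge6h^2+3k^2 .
\end{multline*}
Apply Taylor's formula and divide by $(u_i+u_3)/2\le\frac14$. This gives
\begin{equation}\label{eq:g}
g(u_i,u_3)\le L(u_i,u_3)-12\Delta_i^2-6\Delta_3^2\qquad(i=1,2).
\end{equation}

Similarly, $2\lambda(u_1,u_2)-(1-u_3)M$ vanishes at $(r,r,s)$, together with its gradient. On $[0,\frac12]^3$ its second derivative in the direction $\Delta$ is at most
\[
16\Delta_1\Delta_2+2\Delta_3\big(M_1(\Delta_1+\Delta_2)+M_3\Delta_3\big)\le10\|\Delta\|_2^2 .
\]
Apply Taylor's formula and divide by $1-u_3\ge\frac12$. This gives
\begin{equation}\label{eq:h}
\frac{2\lambda(u_1,u_2)}{1-u_3}\le M(u_1,u_2,u_3)+10\|\Delta\|_2^2 .
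\end{equation}
Now add \eqref{eq:h} to the two inequalities \eqref{eq:g} and use \eqref{eq:planes}.
\end{proof}

Call $(u_1,u_2,u_3;D_{12},D_{13},D_{23})\in[-1,1]^3\times(0,1]^3$ \emph{admissible} if it satisfies \eqref{eq:codeg}. Almost every red triangle gives an admissible tuple. Write $\lambda_{ij}=\lambda(u_i,u_j)$, and define the \emph{surplus} of the tuple as
\[
S=8\sum_iu_i^+-\sum_{i<j}\frac{\lambda_{ij}}{D_{ij}}.
\]

\begin{lemma}\label{lem:triangle}
Every admissible tuple satisfies
\[
\sum_{i<j}\frac{\lambda_{ij}^+}{D_{ij}}\le8\sum_iu_i^+,
\]
and in particular $S\ge0$. If $S\to0$ along a sequence of admissible tuples, then after relabelling they converge to $(r,r,s;\,1-p_0,d_0,d_0)$.
\end{lemma}
\begin{proof}
Suppose that $\lambda_{ij}\le C_{ij}\ell_{ij}-\eps$ with $C_{ij}\ge0$. Since $\ell_{ij}\le D_{ij}\le1$, we then have $\lambda_{ij}^+/D_{ij}\le C_{ij}$ and $\lambda_{ij}/D_{ij}\le C_{ij}-\eps$. In the first three cases below, this proves the claimed inequality and also $S\ge\eps$. Put $\Sigma=u_1+u_2+u_3$.

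\emph{Case 1: some $u_i$ is negative.} Say $u_3<0$. By Lemma \ref{lem:edge}(iii) we may take $C_{13}=2u_1^+$ and $C_{23}=2u_2^+$. If $u_1,u_2\ge0$, averaging (i) over the two orders of the variables gives $C_{12}=6(u_1+u_2)$. Otherwise (iii) gives $C_{12}=2(u_1^++u_2^+)$. The three constants sum to at most $8\sum u_i^+$.

\emph{Case 2: all $u_i\ge0$ and $\Sigma\ge\frac12$.} By (ii) we may take $C_{ij}=1+2\ell_{ij}$. These sum to $3+2\Sigma\le8\Sigma$.

\emph{Case 3: all $u_i\ge0$ and some $\lambda_{ij}\le0$.} Say $\lambda_{12}\le0$, so that this term can be dropped. By (i) we may take $C_{13}=8u_1+4u_3$ and $C_{23}=8u_2+4u_3$. These sum to $8\Sigma$.

\emph{Case 4: all $u_i\ge0$, $\Sigma<\frac12$ and all $\lambda_{ij}>0$.} By (i), all $\ell_{ij}$ are positive. By \eqref{eq:codeg}, the numbers $e_{ij}=D_{ij}-\ell_{ij}$ are nonnegative and sum to at least $(1-\Sigma)/2$. On this region the function
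\[
(e_{12},e_{13},e_{23})\longmapsto\sum_{i<j}\frac{\lambda_{ij}}{\ell_{ij}+e_{ij}}
\]
is strictly convex, and strictly decreasing in each variable. So it has a maximum, and at every maximiser one variable equals $(1-\Sigma)/2$ and the other two vanish. Relabel so that the nonzero variable of a maximiser is $e_{12}$. Since $\ell_{12}+(1-\Sigma)/2=(1-u_3)/2$, the maximum equals $8\Sigma+\Psi(u_1,u_2,u_3)$. Lemma \ref{lem:psi} now gives $S\ge2\|\Delta\|_2^2\ge0$.

If $S\to0$, then Case 4 eventually applies, and after relabelling $(u_1,u_2,u_3)\to(r,r,s)$. As $D_{ij}\ge\ell_{ij}$, every limit point of the tuples is admissible and has $S=0$. Its vector $(e_{ij})$ is therefore a maximiser as above. The nonzero variable must be $e_{12}$, because $r\ne s$ implies $\Psi(r,s,r)<0$. Hence $D_{12}=(1-s)/2=1-p_0$ and $D_{13}=D_{23}=(r+s)/2=d_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
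The colouring $W_{p_0,d_0}$ shows that $c(P)\le c_0$. For the lower bound, let $W$ be a colouring. We may assume that $\bar u\ge0$. Since $8c_0-1=-0.02867\ldots$, we may also assume that $8m(W)-1\le-0.0281$.

By Lemmas \ref{lem:tau} and \ref{lem:edge}, the last term of \eqref{eq:main} is at least $0.012\,\E u^-$. By \eqref{eq:smallD}, $\lambda^+$ vanishes wherever $D=0$. Therefore \eqref{eq:share} and Lemma \ref{lem:triangle} give
\[
\E[W\lambda^+]=\frac13\,\E\Big[T\sum_{i<j}\frac{\lambda_{ij}^+}{D_{ij}}\Big]
\le\frac83\,\E\Big[T\sum_iu_i^+\Big]=8\,\E[u^+t].
\]
Inserting both estimates in \eqref{eq:main}, we conclude that
\begin{equation}\label{eq:final}
8(m(W)-c_0)\ge\E[W\lambda^-]+0.012\,\E u^-\ge0 .
\end{equation}
\end{proof}

The same estimates determine the optimal colourings.

\begin{theorem}\label{th:stab}
A sequence of colourings $W_n$ satisfies $m(W_n)\to c(P)$ if and only if, after exchanging the colours in some of them, there are partitions $\Omega_n=X\cup Y$ with the following properties.
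\begin{enumerate}
\item[(a)] $|Y|=p_0+o(1)$.
\item[(b)] The red pairs in $X$, the blue pairs between $X$ and $Y$, and the red triangles in $Y$ have measure $o(1)$.
\item[(c)] All $y\in Y$ outside a set of measure $o(1)$ satisfy $|\Gamma(y)\cap Y|=d_0+o(1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Under (a)--(c) the computation of \eqref{eq:F} is valid up to $o(1)$, so the conditions are sufficient.

Now let $m(W_n)\to c_0$, with $\bar u\ge0$ for each $n$. Below, ``almost all'' means all outside a set of measure $o(1)$. By \eqref{eq:final} and \eqref{eq:smallD}, almost all vertices have red degree at least $\frac13$, and almost all red edges have $D\ge\eps/24$. Since $\lambda<0$ where $D=0$, equations \eqref{eq:main} and \eqref{eq:share} also give
\[
\E[TS]\le24(m(W_n)-c_0)=o(1).
\]
By Markov's inequality and Lemma \ref{lem:triangle}, almost all red triangles can be labelled so that their tuple is within $o(1)$ of $(r,r,s;1-p_0,d_0,d_0)$. Call these triangles \emph{typical}.

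Let $X=\{x:u(x)>(r+s)/2\}$ and $Y=\Omega_n\setminus X$. As $r<s$, a typical triangle has $x_1,x_2\in Y$ and $x_3\in X$. So the red triangles in $Y$ have measure $o(1)$. By the bound on the codegrees, almost all red edges lie in a typical triangle. So the red pairs in $X$ have measure $o(1)$ as well. After discarding a further set of triangles of measure $o(1)$, we may assume that every typical triangle has $|\Gamma(x_3)\cap X|=o(1)$.

The bounds on degrees and codegrees show that almost all vertices still lie in a typical triangle. They also show that the measure of the typical triangles, and hence $|X|$, is bounded away from zero. In a typical triangle,
\[
|\Gamma(x_i)\cup\Gamma(x_3)|=1+\ell_{i3}-D_{i3}=1-o(1)\qquad(i=1,2).
\]
Thus $\Gamma(x_1)$ and $\Gamma(x_2)$ contain almost all of $X$, which completes the proof of (b).

Almost all vertices of $X$ now have red degree $|Y|+o(1)$, so $|Y|=(1+s)/2+o(1)$. This is (a). Almost all vertices of $Y$ have degree $(1+r)/2-|X|+o(1)=d_0+o(1)$ inside $Y$, which is (c).
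\end{proof}

\begin{corollary}\label{cor:irr}
The number $c(P)$ is irrational.
\end{corollary}
\begin{proof}
The polynomial $R$ is irreducible over $\mathbb Q$ (Appendix \ref{app:irr}). If $c_0$ were rational, then $F(p,\delta(p))=c_0$ would therefore hold at every root $p$ of $R$. Since $R(0.84)<0<R(0.85)$, there is a root in $[0.84,0.85]$. On this interval the numerator of $\delta$ lies in $[22.8,23.6]$ and the denominator lies in $[64.2,66.4]$, so $0.34<\delta<0.37$. Using \eqref{eq:F} and $p^2-3pd+3d^2\ge p^2/4$, we get the contradiction
\[
F(p,\delta(p))\ge0.84\cdot0.15\cdot0.34\cdot1.83+\tfrac14\cdot0.84^3\cdot0.47>0.14>c_0 .\qedhere
\]
\end{proof}

\subsection{Some remarks}\label{sec:remarks}
The bound of Lee and Noel is stated as $c(P)<0.121415$ in Theorem 1.7 of the arXiv version of \cite{lee}. This figure agrees with $c_0$ in all six decimals, but $c_0$ exceeds it by about $4.6\cdot10^{-7}$. By Theorem \ref{th:main} the printed inequality cannot hold literally, and we read the figure as a rounded value.

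Joins of an independent set with a regular triangle-free graph also occur as extremal graphs in Lo's problem \cite{lo}. There the whole graph is regular. Here the two parts have different red degrees, about $0.5330$ and $0.5253$, and no minimum degree can be assumed. This is why the weights $\lambda$ depend on the degrees.

In \eqref{eq:even}, a vertex with $u<0$ gives negative weight to its red triangles. Lemma \ref{lem:tau} is the global estimate that lets us treat these vertices separately, so that the remaining inequality can be checked one triangle at a time.

\appendix
\section{Appendix: The constants}\label{app:const}
Let $N(p)$ and $Q(p)$ be the numerator and the denominator of $\delta(p)$, so $Q(p)=11(8p^2+5p-4)$. Put
\[
G(p,d)=2-3p-3p^2+4(1+2p)d-9d^2 .
\]
Expanding both sides gives the three identities
\[
\partial_dF=pG,\qquad 27\,\partial_pF=N-Qd+(9d-2-16p)G,\qquad Q^2\,G(p,\delta(p))=-27R(p).
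\]
Hence $(p,\delta(p))$ is a critical point of $F$ whenever $R(p)=0$ and $Q(p)\neq0$. We have $R(0.532981)>0>R(0.532982)$, which locates $p_0$. The slopes of $L$ are
\[
L_1=\frac{4s-\omega'(r)-g(r,s)/2}{d_0},\qquad L_2=\frac{4r-\omega'(s)-g(r,s)/2}{d_0}.
\]
The following table lists rounded values.
\[
\begin{array}{c|l||c|l||c|r}
p_0&0.532981&\theta&0.057788&\omega'(r)&-0.4415\\
d_0&0.058294&\eta&0.021997&\omega'(s)&-0.3482\\
c_0&0.12141546&\alpha&0.79084&g(r,s)&0.6388\\
r&0.05063&\omega(r)&-0.00892&L_1&6.62\\
s&0.06596&\omega(s)&-0.01496&L_2&3.97
\end{array}
\]

\section{Appendix: Proof of Lemma \ref{lem:edge}}\label{app:edge}
We use only the bounds $\eta>0.02199$, $0.79<\alpha<0.791$ and $0<4\theta+0.21<0.4412$. For $a<0$ they give
\[
\omega(a)\ge\eta-0.4412^2/20>0.012 .
\]
For $a\ge0$ and any real $\kappa$, the inequality $(a-\kappa(1+a))^2\ge0$ gives
\begin{equation}\label{eq:kappa}
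\frac{a^2}{1+a}\ge(2\kappa-\kappa^2)a-\kappa^2 .
\end{equation}

(i) We apply \eqref{eq:kappa} to $a$ with $\kappa=0.04$ and to $b$ with $\kappa=0.06$:
\begin{align*}
(8a+4b)\ell-\lambda(a,b)
&\ge2\eta-\alpha(a+b)+3a^2+2ab+b^2+4.79\Big(\frac{a^2}{1+a}+\frac{b^2}{1+b}\Big)\\
&\ge0.019+(a+b)^2-0.234(a+b)+2a^2-0.182a\\
&\ge0.019-\frac{0.234^2}{4}-\frac{0.182^2}{8}>\eps .
\end{align*}

(ii) We have $a^2+4ab+b^2\le6\ell^2$, and $a^2/(1+a)$ is convex. Therefore
\[
(1+2\ell)\ell-\lambda(a,b)\ge0.04398+\ell\Big(\frac{9.58\,\ell}{1+\ell}-4\ell-0.582\Big).
\]
For $\ell\le0.6$ the right side is at least $0.04398-0.582\ell+1.98\ell^2>\eps$. For $0.6\le\ell\le1$ the bracket is positive, because it is concave and positive at both endpoints.

(iii) If $a<0$ as well, then $\lambda(a,b)=-\omega(a)-\omega(b)<-0.024$. So let $a\ge0$ and $b=-w$. We minimise over $w$, and then use $a^2/20\le0.1\,a^2/(1+a)$:
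\begin{align*}
2a\ell-\lambda(a,b)&=a^2+aw+\omega(a)+\omega(-w)\\
&\ge2\eta-\alpha a+\frac{4.79\,a^2}{1+a}-\frac{(0.4412-a)^2}{20}\\
&\ge0.0342-0.747a+\frac{4.69\,a^2}{1+a}.
\end{align*}
By \eqref{eq:kappa} with $\kappa=\frac1{12}$, the last fraction is at least $0.749a-0.0326$. So the whole expression exceeds $\eps$.\qed

\section{Appendix: Irreducibility of $R$}\label{app:irr}
The polynomial $R$ has no root modulo $17$, and $17$ does not divide its leading coefficient. So it has no linear factor over $\mathbb Q$. Moreover,
\begin{align*}
R&\equiv-p(p-1)(p^4+p^3+p^2+p+1)\pmod3,\\
R&\equiv(p^2-p+1)(p^4+5p^3+2p+5)\pmod7,
\end{align*}
and both quartics are irreducible over the respective fields.

Suppose that $R$ is reducible. Then it has a factor $k_2p^2+k_1p+k_0$ in $\mathbb Z[p]$ with $k_2>0$. The first congruence gives $3\mid k_0$, and the second gives $k_0\equiv k_2\pmod7$. The coefficients of $R$ alternate in sign, so $R$ has no root in $(-\infty,0]$, and hence $k_0>0$.

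Now $k_2$ divides $5888=2^8\cdot23$ and $k_0$ divides $2784=2^5\cdot3\cdot29$. The numbers $2$, $23$ and $29$ are squares modulo $7$, while $3$ is not. Thus $k_2$ is a square modulo $7$ and $k_0$ is not, a contradiction.

\end{document}
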